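\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Extremal problems for stationary surfaces of density less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

A bound on the density of a soap film limits the number of sheets that can meet in it, and through this its whole local structure. We determine that structure for densities less than two, in every codimension.

Notation: for an open set $U\subset\R^n$, $n\ge3$, $\V(U)$ is the class of nonzero integral $2$-varifolds in $U$ without boundary and with locally bounded mean curvature; $\V_0(U)$ consists of the stationary ones \cite{S1}. For such a varifold $V$, $\mu$ is its weight, $E$ is its support, and
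$$\theta(V,x)=\lim_{r\to0}\frac{\mu(B_r(x))}{\pi r^2}$$
is its density at $x$. For $V\in\V_0(\R^n)$ the limit as $r\to\infty$ is denoted by $\theta_\infty(V)$. The density of a cone is its density at the vertex. A cone $Y$ consists of three half-planes meeting at $120^\circ$ along a line. A cone $T$ is the cone from the center of a regular tetrahedron over its edges. Their densities are
$$\theta_0=\frac32,\qquad \theta_1=\frac{3\tau}{\pi}\cong1.8245,\qquad\text{where }\tau=\arccos\Bigl(-\frac13\Bigr)\cong1.9106.$$

For $n=3$ the only stationary cones of density less than $2$ are the plane, $Y$ and $T$. This is read off from the list of the ten geodesic nets on $S^2$ whose edges meet in threes at $120^\circ$ \cite{H,T}, and the list is found by studying the faces into which a net cuts the sphere. For $n>3$ a net has no faces and no list is known. New cones do occur there, such as the product of two triods in $\R^4$ \cite{L2}. David showed that for Almgren minimal cones in $\R^n$ the value $\theta_0$ is followed by a gap, of undetermined size \cite[\S14]{D}. Colombo, Edelen and Spolaor asked whether, apart from the plane and $Y$, the cone $T$ has the least density among the cones over such nets in any codimension \cite[\S2.2]{CES}. We answer this question affirmatively, and we find all the cones up to density $2$.

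\begin{thm}\label{thm1}
Let $C\in\V_0(\R^n)$ be a cone. If its density is less than $2$, then $C$ is a plane, a $Y$ or a $T$, with multiplicity one. If its density is $2$, then $C$ is a sum of two planes or of four half-planes with a common edge.
\end{thm}

It follows that Plateau's laws hold below density $2$ in every codimension. No minimizing property or stability is required.

\begin{thm}\label{thm2}
Let $V\in\V(U)$, $x\in E$ and $\theta(V,x)<2$. Then near $x$ the multiplicity of $V$ is one, and $E$ is a $C^{1,\alpha}$ perturbation of a plane, a $Y$ or a $T$.
\end{thm}

In these three cases we call $x$ a regular, a triple or a tetrahedral point. The presence of a tetrahedral point can be forced by a topological condition.

\begin{thm}\label{thm3}
Let $V\in\V(U)$ have density less than $2$ throughout a closed ball $B\subset U$. Let $\partial B$ contain no tetrahedral point, and let it be transversal to the regular part of $E$ and to the curves of triple points. If the graph $E\cap\partial B$ contains a subdivision of the complete graph $K_4$, and the first Betti number of $E\cap B$ is zero, then $B$ contains a tetrahedral point.
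\end{thm}

From Theorems \ref{thm1}--\ref{thm3} we obtain a result in the large.

\begin{thm}\label{thm4}
Let $V\in\V_0(\R^n)$ and $\theta_\infty(V)<2$. Then $\theta_\infty(V)$ is $1$, $\theta_0$ or $\theta_1$, and $E$ lies in a $3$-dimensional affine subspace. In the first two cases $V$ is a plane or a $Y$. In the third case $V$ is a $T$ provided that the first Betti number of $E$ is zero.
\end{thm}

The constant $2$ in Theorems \ref{thm2} and \ref{thm4} is sharp, as the complex curves $w^2=z^3$ and $w=z^2$ in $\mathbf C^2$ show. We do not know whether the condition on the Betti number in Theorem \ref{thm4} can be dropped. In codimension one, tetrahedral points were found earlier under a separation hypothesis \cite[\S18]{D} and for varifolds with a cycle structure \cite{CES}. Possible counterexamples in $\R^3$ and $\R^4$ were examined by Liang \cite{L1}. Entire Almgren minimal sets in $\R^3$ are the subject of recent work of Caselli and Lihn \cite{CL}. We do not use that work; Theorem \ref{thm4} reduces the classification of such sets in $\R^n$, below density $2$, to their case.

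Our plan has a parallel in the work of Lagunov and Fet on the largest ball inside a surface of bounded curvature \cite{LF}. There a metric bound limits the multiplicity of the cut locus to three, so that the cut locus is a ``3-complex''. The graph of this complex is explored from a vertex until either a cycle closes or a tree results, and both outcomes are ruled out. The tetrahedral configuration then gives the extremal constant. Here the bound on the density limits the multiplicity of a net to three. A short cycle is then removed or estimated, while a tree makes the net too long. The new estimate which makes this work is Lemma \ref{lem2}. Their argument with the three sheets along a triple line is used directly, in Lemma \ref{lem6}.

\S\ref{sec:geom} contains two lemmas of spherical geometry. In \S\ref{sec:nets} we find all connected nets of multiplicity 3 and length at most $4\pi$. In \S\ref{sec:local} the regularity theorems that we need are recalled and the topological lemma is proved. Theorems \ref{thm1}--\ref{thm3} are proved in \S\ref{sec:proofs}, and Theorem \ref{thm4} and some corollaries in \S\ref{sec:appl}.

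\section{Geometrical lemmas}\label{sec:geom}

\noindent 1. A \emph{net} $\Lambda$ in $S^{n-1}$ is a nonempty finite sum of arcs of great circles, repetitions being allowed, which is balanced: at every point the unit tangents of the arcs issuing from it add up to zero. Its total length is denoted by $L$. The \emph{multiplicity} $d(p)$ is the number of arcs issuing from $p$ after $\Lambda$ has been subdivided at $p$. Thus $d=2$ at a point through which a single arc passes.

The link of a cone $C\in\V_0(\R^n)$ is a stationary integral $1$-varifold in $S^{n-1}$. By the theorem of Allard and Almgren \cite{AA}, every such varifold is a net. The density of $C$ is $L/2\pi$.

Fix $p\in S^{n-1}$, and let $\rho$ be the spherical distance from $p$. For an arc $e$ of a great circle, parametrized by length, put
$$w_p(e)=\int_e(1-\rho'^2)\bigl(1+(\pi-\rho)\cot\rho\bigr)\,ds.$$
The second factor is positive for $0<\rho<\pi$. So $w_p(e)\ge0$, with equality exactly when $e$ lies on a great circle through $p$. From $(\cos\rho)''=-\cos\rho$ we get $\rho''=(1-\rho'^2)\cot\rho$, and hence the integrand equals $1+((\pi-\rho)\rho')'$. Therefore, if $\pm p$ are not interior points of $e$,
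\begin{equation}\label{eq:w}
w_p(e)=|e|+\bigl[(\pi-\rho)\rho'\bigr]_{\rm start}^{\rm end}.
\end{equation}

The first lemma is a form of the monotonicity identity for the cone over $\Lambda$, centered at $p$.

\begin{lem}\label{lem1}
For every net and every point $p$,
\begin{equation}\label{eq:mono}
L=\pi d(p)+\sum_e w_p(e),
\end{equation}
the sum being over all arcs of the net. In particular $L\ge\pi d(p)$, with equality only for a sum of $d(p)$ half-circles from $p$ to $-p$.
\end{lem}

\begin{proof}
Subdivide the net at $\pm p$ and add the equations \eqref{eq:w}. At a point other than $\pm p$ the boundary terms cancel, because the net is balanced. At $-p$ they vanish. At $p$ each arc contributes $-\pi$. This gives \eqref{eq:mono}.

In the case of equality all arcs lie on meridians from $p$ to $-p$. By the balancing condition, the number of arcs covering a point is constant along each open meridian.
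\end{proof}

\noindent 2. A single term of \eqref{eq:mono} can be arbitrarily small. We obtain a useful bound by pairing terms which belong to different base points.

\begin{lem}\label{lem2}
Let arcs $qp$ and $qr$, of lengths $a\in(0,\pi)$ and $b\in(0,2\pi)$, make the angle $120^\circ$ at $q$. Then
$$w_p(qr)+w_r(qp)>\frac\pi2-\frac3{16}(a+b).$$
\end{lem}

\begin{proof}
The great circle containing $qr$ misses $\pm p$. Along it we have $\rho=a$, $\rho'=\frac12$ at $q$, and $\rho=\pi-a$, $\rho'=-\frac12$ at $-q$. By \eqref{eq:w}, the half-circle from $q$ to $-q$ has
$$w_p=\pi-\frac a2-\frac{\pi-a}2=\frac\pi2.$$
This settles the case $b\ge\pi$.

Let $b<\pi$. Put $s=a+b$, and let $c\in(0,\pi)$ be the distance from $p$ to $r$. Then
\begin{equation}\label{eq:cos}
\cos c=\cos a\cos b-\tfrac12\sin a\sin b=\tfrac34\cos s+\tfrac14\cos(a-b).
\end{equation}
By \eqref{eq:w}, $w_p(qr)=b+(\pi-c)\,\partial c/\partial b-(\pi-a)/2$, and symmetrically for $w_r(qp)$. By \eqref{eq:cos}, $\partial c/\partial a+\partial c/\partial b=\frac32\sin s/\sin c$. Writing $x=\pi-c$ and $h(y)=y/\sin y$, we obtain
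\begin{equation}\label{eq:pair}
w_p(qr)+w_r(qp)=\frac\pi2+\frac32\bigl(s-\pi+h(x)\sin s\bigr).
\end{equation}
The function $h$ increases on $[0,\pi)$. If $s\le\pi$, then $x\ge\pi-s$, so $h(x)\sin s\ge\pi-s$, and \eqref{eq:pair} is at least $\pi/2$.

Now let $\sigma=s-\pi>0$. By \eqref{eq:cos}, $1+\cos x\ge\frac34(1+\cos\sigma)$, that is,
$$\cos\frac x2\ge k\cos\frac\sigma2,\qquad k=\frac{\sqrt3}2.$$
Since $\cosh t\ge\cos\frac\sigma2$, it follows that
$$\cosh t+\cos\frac x2\ge\frac{1+k}2\Bigl(\cosh t+\cos\frac\sigma2\Bigr)$$
for all $t$. We insert both inequalities in the formula
$$h(y)=\frac{h(y/2)}{\cos(y/2)}=\frac1{\cos(y/2)}\int_0^\infty\frac{dt}{\cosh t+\cos(y/2)},$$
and find
$$h(x)\le\frac{2}{k(1+k)}\,h(\sigma)=\frac8{3+2\sqrt3}\,h(\sigma)<\frac54\,h(\sigma).$$
The last parenthesis in \eqref{eq:pair} is thus $\sigma-h(x)\sin\sigma>-\sigma/4$. Finally $\sigma<s/2$, since $s<2\pi$. So \eqref{eq:pair} exceeds $\pi/2-3s/16$.
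\end{proof}

\section{Nets of multiplicity 3}\label{sec:nets}

\noindent 1. We call a net a \emph{3-net} if it is connected and the greatest value of $d$ is $3$. In a 3-net arcs cannot overlap or cross, since that would give $d\ge4$. At a point with $d=2$ the two arcs continue one another, and at a point with $d=3$ they meet at $120^\circ$. So a 3-net is an imbedded trivalent graph. Its \emph{vertices} are the points with $d=3$, and its \emph{edges} are the arcs between them.

An edge may be longer than $\pi$. It cannot return to its initial vertex, for it would then be a whole great circle and make the angle $180^\circ$ with itself. In particular every edge is shorter than $2\pi$.

The links of $Y$ and $T$ are called the $Y$-net and the $T$-net. Their lengths are $3\pi$ and $6\tau$. We shall use the inequalities
\begin{equation}\label{eq:tau}
\tfrac7{12}\pi<\tau<\tfrac{16}{25}\pi<\tfrac23\pi.
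\end{equation}

\noindent 2. We first examine the cycles with two and with three edges.

\begin{lem}\label{lem3}
Let $\Lambda$ be a 3-net with $L\le4\pi$, other than the $Y$-net. Then no two edges have both ends in common, and of any two adjacent edges at least one is shorter than $\pi$.
\end{lem}

\begin{proof}
Suppose that two edges issuing from $p$, with unit tangents $u_1,u_2$, violate one of the assertions. Their great circles meet only at $\pm p$, so in either case both edges contain $-p$. Then $-p$ is a vertex and both edges are half-circles.

Replace them by the single half-circle from $p$ to $-p$ with initial tangent $u_1+u_2$, which is a unit vector. The balance at $p$ and at $-p$ is preserved, and we get a net $\Lambda'$ of length $L-\pi\le3\pi$. The third edge at $p$ continues the new half-circle, so $\Lambda'$ contains an arc of a great circle longer than $\pi$.

If $\Lambda$ had a vertex other than $\pm p$, the multiplicity of $\Lambda'$ there would be at least $3$. By Lemma \ref{lem1}, $\Lambda'$ would then be a $Y$-net, which contains no such arc. So $\pm p$ are the only vertices, and $\Lambda$ is the $Y$-net, contrary to hypothesis.
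\end{proof}

\begin{lem}\label{lem4}
Under the hypotheses of Lemma \ref{lem3}, every cycle of three edges is of one of two kinds.
\begin{description}
\item[1)] It is an equilateral spherical triangle with side $\tau$.
\item[2)] Its edges $pq$, $pr$, $qr$ have lengths $\pi-\tau$, $\pi-\tau$, $2\pi-\tau$, and $w_p(qr)=2\pi-2\tau$.
\end{description}
\end{lem}

\begin{proof}
By Lemma \ref{lem3} two of the edges, say $pq$ and $pr$, are shorter than $\pi$. They are two sides of an ordinary spherical triangle with the angle $120^\circ$ at $p$. The edge $qr$ is either the third side of this triangle or the rest of the great circle containing that side.

In the first case all the angles of the triangle are $120^\circ$, and the law of cosines for angles gives 1). In the second case the angles at $q$ and $r$ are $60^\circ$, and the same law gives the sides $\pi-\tau$, $\pi-\tau$, $\tau$. At both ends of the edge $qr$ we then have $\rho=\pi-\tau$, while $\rho'=\frac12$ at the start and $\rho'=-\frac12$ at the end. By \eqref{eq:w}, $w_p(qr)=(2\pi-\tau)-\tau$.
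\end{proof}

\noindent 3. We come to the main lemma.

\begin{lem}\label{lem5}
A 3-net with $L\le4\pi$ is the $Y$-net or the $T$-net.
\end{lem}

\begin{proof}
We use induction on the number $N$ of vertices, which is even. Suppose that $\Lambda$ is not the $Y$-net. By Lemma \ref{lem3} it is a graph without loops or multiple edges, so $N\ge4$.

a) Suppose that $\Lambda$ contains a triangle of the first kind. Let $o$ be its center, which lies at distance $\pi-\tau$ from its vertices. We make the familiar exchange of the triangle for the triod joining its vertices to $o$. At each vertex the unit tangents of the two sides add up to the unit vector pointing towards $o$, and the triod is balanced at $o$. So the result is a net $\Lambda'$. By \eqref{eq:tau} its length is
$$L'=L-3\tau+3(\pi-\tau)\le7\pi-6\tau<6\tau<4\pi.$$
By Lemma \ref{lem1} the multiplicity of $\Lambda'$ is at most $3$. Hence the triod meets the remaining edges only at its three ends, and $\Lambda'$ is a 3-net with $N-2$ vertices.

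By induction, and since $L'<6\tau$, $\Lambda'$ is the $Y$-net with vertices $\pm o$. Thus $\Lambda$ consists of the triangle and of three arcs of length $\tau$ joining its vertices to $-o$. It is the $T$-net.

b) Suppose now that all triangles in $\Lambda$, if there are any, are of the second kind. We show that $L>4\pi$. Each such triangle has perimeter $4\pi-3\tau$. If $N=4$, the graph is $K_4$; it has four triangles, each edge lies in two of them, and $L=8\pi-6\tau>4\pi$. So let $N\ge6$.

From a vertex $p$ we take two steps along the graph. Let $\mathcal E(p)$ be the set of edges which do not contain $p$ but contain a neighbor of $p$. We keep in \eqref{eq:mono} only these edges, and sum over the vertices:
\begin{equation}\label{eq:sum}
N(L-3\pi)\ge\sum_p\ \sum_{e\in\mathcal E(p)}w_p(e).
\end{equation}

Call an unordered pair of adjacent edges $qp,qr$ a \emph{corner}, and assign to it the number
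$$\beta=\frac\pi2-\frac3{16}\bigl(|qp|+|qr|\bigr).$$
The terms on the right of \eqref{eq:sum} fall into disjoint groups, according to whether one end or both ends of $e$ are neighbors of $p$.

A corner $qp,qr$ which lies in no triangle gives the two terms $w_p(qr)$ and $w_r(qp)$. By Lemmas \ref{lem2} and \ref{lem3}, their sum exceeds $\beta$.

A triangle gives three terms, one for each vertex with its opposite edge. By Lemma \ref{lem4} their sum is at least $2\pi-2\tau$. The numbers $\beta$ of its three corners add up to
$$\tfrac32\pi-\tfrac38(4\pi-3\tau)=\tfrac98\tau,$$
and this is less than $2\pi-2\tau$ by \eqref{eq:tau}.

No corner lies in two triangles. So the right side of \eqref{eq:sum} exceeds the sum of $\beta$ over all corners. There are $3N$ corners, and each edge belongs to four of them. Hence
$$N(L-3\pi)>\tfrac32\pi N-\tfrac34L.$$
Since $N\ge6$, this gives
$$L>\frac{18\pi N}{4N+3}\ge4\pi,$$
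contrary to hypothesis.
\end{proof}

\section{Local structure and 3-complexes}\label{sec:local}

\noindent 1. We use the following consequences of the monotonicity formula and the compactness theorem \cite{A,S1}. The density is at least $1$ on $E$. It is upper semicontinuous, also along convergent sequences of stationary varifolds. At each $x\in E$ there is a tangent cone; it belongs to $\V_0(\R^n)$ and has density $\theta(V,x)$.

Let $V\in\V_0(\R^n)$ have $\theta_\infty(V)<\infty$. Then $\mu(B_r(x))\le\theta_\infty(V)\pi r^2$. For every sequence $r_k\to\infty$, a subsequence of the rescalings $r_k^{-1}V$ converges to a cone in $\V_0(\R^n)$ of density $\theta_\infty(V)$. If $\theta(V,x)=\theta_\infty(V)$, then $V$ is a cone with vertex $x$.

Let $C$ be a plane, a $Y$ or a $T$ with vertex $0$. A \emph{$C^{1,\alpha}$ perturbation} of $C$ is the image of a neighborhood of $0$ in $C$ under an injective map which, on each closed flat piece of $C$, is of class $C^{1,\alpha}$ and $C^1$ close to the inclusion. We need the following regularity theorem.

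\medskip
\noindent (R) \emph{Let $V_k\in\V(B_1(0))$ converge to $C$, taken with multiplicity one, and let their mean curvatures tend uniformly to zero. If $C$ is a $T$, assume also that $\theta(V_k,0)\ge\theta_1$. Then there is a ball about $0$ in which, for all large $k$, $V_k$ has multiplicity one and its support is a $C^{1,\alpha}$ perturbation of $C$. These perturbations tend to $C$ in $C^1$.}
\medskip

For the plane this is due to Allard \cite{A}. For $Y$ it is due to Simon \cite{S2}; see \cite{CES} for the version for arbitrary integral varifolds. For $T$, in any codimension, it is due to Colombo, Edelen and Spolaor \cite[Theorem 1.2]{CES}.

\noindent 2. Let $B$ be a closed ball. Suppose that near each of its points in $B$ the closed set $E$ is a $C^{1,\alpha}$ perturbation of a plane or a $Y$, and that $\partial B$ is transversal to its regular part and its triple curves. Following \cite{LF}, we then call $Z=E\cap B$ a \emph{3-complex}. Its boundary $\partial Z=E\cap\partial B$ is a finite trivalent graph, possibly with some circles added. The triple points of $Z$ form a compact $1$-manifold, whose endpoints are the vertices of $\partial Z$.

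\begin{lem}\label{lem6}
If the boundary of a 3-complex $Z$ contains a subdivision of $K_4$, then the first Betti number of $Z$ is positive.
\end{lem}

\begin{proof}
Let $v$ be one of the four branch vertices of the subdivision. The curve of triple points which starts at $v$ is an arc $A$, ending at another vertex $v'$ of $\partial Z$. The three subdivided triangles through $v$ have only the point $v$ in common. So one of them, $\gamma$, misses $v'$, and then $\gamma\cap A=\{v\}$.

The three local sheets of $Z$ at the points of $A$ form a threefold covering of $A$. It is trivial, because $A$ is an arc. Hence for small $\epsilon$ the set $\{x\in Z:0<\dist(x,A)<\epsilon\}$ is the union of three disjoint relatively open sheets $M_1,M_2,M_3$. Each of them contains the beginning of one of the edges of $\partial Z$ at $v$. Number them so that $\gamma$ leaves $v$ in $M_1$ and returns in $M_2$.

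Define $\varphi:Z\to\R/\Z$ by $\varphi(x)=\dist(x,A)/\epsilon$ on $M_1$ and $\varphi=0$ elsewhere. This map is continuous. For small $\epsilon$ the loop $\gamma$ meets $M_1$ only in a short piece of its first edge, and along that piece a lift of $\varphi$ goes from $0$ to $1$. Thus $\varphi|\gamma$ has degree one, and $\varphi$ maps $H_1(Z,\Z)$ onto $\Z$.
\end{proof}

\section{Proofs of Theorems 1, 2, 3}\label{sec:proofs}

\noindent 1. \emph{Proof of Theorem \ref{thm1}.} The link $\Lambda$ of $C$ is a net with $L\le4\pi$. If $d(p)\ge4$ at some point, then by Lemma \ref{lem1} $L=4\pi$, and $\Lambda$ is a sum of four half-circles from $p$ to $-p$.

Let $d\le3$ everywhere. Each component of $\Lambda$ is a net, with $d\ge2$ at its points. By Lemma \ref{lem1} its length is at least $2\pi$, with equality only for a great circle. So if $\Lambda$ is not connected, it consists of two great circles and $L=4\pi$. If it is connected and has no point with $d=3$, it is one great circle. In the remaining case it is a 3-net, and by Lemma \ref{lem5} it is the $Y$-net or the $T$-net. \qed

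\medskip
\noindent 2. \emph{Proof of Theorem \ref{thm2}.} Take a sequence of rescalings of $V$ about $x$ which converges to a tangent cone $C$. By Theorem \ref{thm1}, $C$ is a plane, a $Y$ or a $T$, with multiplicity one. The mean curvatures of the rescalings tend to zero, and their densities at the origin equal the density of $C$. So (R) applies. \qed

\medskip
\noindent 3. \emph{Proof of Theorem \ref{thm3}.} Suppose that $B$ contains no tetrahedral point. By Theorem \ref{thm2} all points of $E\cap B$ are then regular or triple, so $E\cap B$ is a 3-complex. By Lemma \ref{lem6} its first Betti number is positive, contrary to hypothesis. \qed

\section{Applications to some classes of surfaces}\label{sec:appl}

\noindent 1. For entire surfaces we need two inequalities on the tetrahedral graph.

\begin{lem}\label{lem7}
Let $G$ be the graph $K_4$ with edges of length at most $\tau t$, and let $u$ be a Lipschitz function on $G$. Then for a suitable constant $c$,
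$$\|u-c\|_{L^2(G)}\le\frac t\lambda\,\|u'\|_{L^2(G)}$$
with $\lambda=1$. If $u$ has the same value at the four vertices, this holds with $\lambda=3/2$.
\end{lem}

\begin{proof}
Stretching an edge increases $\|u-c\|$ and decreases $\|u'\|$. So we may assume that all edges have length $\tau t$, and by scaling that $t=1$. The second assertion is then Wirtinger's inequality on each edge, since $\pi/\tau>3/2$.

The first assertion says that the Laplacian of $G$ has no eigenvalue $\omega^2$ with $0<\omega<1$. Let $f$ be an eigenfunction for such an $\omega$. Since $0<\omega\tau<\pi$, $f$ is determined by its values at the vertices, and its derivative at $v$ along the edge $vv'$ is
$$\frac{\omega}{\sin\omega\tau}\bigl(f(v')-f(v)\cos\omega\tau\bigr).$$
The three derivatives at $v$ add up to zero. So $3\cos\omega\tau$ is an eigenvalue of the adjacency matrix of $K_4$. But those eigenvalues are $3$ and $-1$, while $-1<3\cos\omega\tau<3$.
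\end{proof}

\noindent 2. \emph{Proof of Theorem \ref{thm4}.} We may assume that $0\in E$.

a) By Theorem \ref{thm1}, applied to the limits of the rescalings $r_k^{-1}V$, the number $\theta_\infty(V)$ is $1$, $\theta_0$ or $\theta_1$. In the first case every point of $E$ has density $\theta_\infty(V)$. In the second case (R) provides a triple point, whose density is $\theta_\infty(V)$. In both cases $V$ is a cone, hence a plane or a $Y$.

b) Let $\theta_\infty(V)=\theta_1$. Then every limit of the rescalings is a $T$. Near a point of the unit sphere a $T$ coincides with a plane or a $Y$, so (R) applies there. Hence there is an $R$ with the following properties. On $\{|x|\ge R\}$ the multiplicity of $V$ is one, and all points of $E$ are regular or triple. For $r\ge R$ the sphere $\partial B_r$ about $0$ is transversal to the regular part and the triple curves. The graph $G_r=E\cap\partial B_r$ is a $K_4$ whose edges have length at most $\frac{11}{10}\tau r$.

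Mapping each edge of $G_r$ proportionally to length onto the corresponding edge of $G_R$, we obtain a retraction of $E$ onto $E\cap\bar B_R$. So if the first Betti number of $E$ is zero, the same is true of $E\cap\bar B_R$. By Theorem \ref{thm3} there is then a point of density $\theta_1=\theta_\infty(V)$, and $V$ is a $T$.

c) It remains to show, in the situation of b) but with no topological hypothesis, that the linear span $P$ of $E$ has dimension $m\le3$. We compare rates of growth of a determinant, a device known from the theory of harmonic functions of polynomial growth \cite{CM,Li}. On the space of linear functions $u$ on $P$ consider the quadratic forms
$$I_r(u)=\int_{B_r}|\nabla u|^2\,d\mu\le2\pi r^2|u|^2,$$
where $\nabla$ is the gradient along $E$.

For large $r$ these forms are positive definite. Otherwise, since their kernels decrease with $r$, some $u\ne0$ would have $\nabla u=0$ almost everywhere. It would equal a constant $c$ on the connected set $E\setminus B_R$. The field $(u-c)^2x$ would then have compact support on $E$ and tangential divergence $2(u-c)^2$. By stationarity $u=c$ on all of $E$. Since $0\in E$ and $E$ spans $P$, this gives $u=0$, a contradiction.

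Let $u=\langle a,x\rangle$, and let $\eta$ be the outer unit conormal along $G_r$. Stationarity, applied to the field $(u-c)a$ multiplied by a radial cutoff, gives
$$I_r(u)=\int_{G_r}(u-c)\,\partial_\eta u$$
for $r>R$ and any constant $c$. By Lemma \ref{lem7} with $t=\frac{11}{10}r$, and by the coarea formula,
$$I_r(u)\le\frac{11r}{10\lambda}\,\|u'\|\,\|\partial_\eta u\|\le\frac{11r}{20\lambda}\int_{G_r}|\nabla u|^2\le\frac{11r}{20\lambda}\,\frac{d}{dr}I_r(u).$$

Suppose that $m\ge4$, and fix a large $r$. The linear functions which have equal values at the four vertices of $G_r$ form a subspace of codimension at most $3$. Choose a basis $u_1,\dots,u_m$, orthonormal for $I_r$, with $u_4,\dots,u_m$ in this subspace. Then
$$r\frac d{dr}\log\det I_r=\sum_{j=1}^m r\frac d{dr}I_r(u_j)\ge\frac{20}{11}\Bigl(3+\frac32(m-3)\Bigr)\ge2m+\frac2{11}.$$
Integrating in $r$, we contradict the bound $\det I_r\le(2\pi r^2)^m$. \qed

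\medskip
\noindent 3. In (R) the existence of a point of density $\theta_1$ can now be replaced, in any codimension, by a topological condition.

\begin{cor}
Let $V_k\in\V_0(B_2(0))$, with supports $E_k$, converge to a $T$ with vertex $0$ and multiplicity one. Let the first Betti number of $E_k\cap\bar B_1(0)$ be zero. Then for large $k$, $E_k$ is a $C^{1,\alpha}$ perturbation of $T$ in a fixed ball about $0$.
\end{cor}

\begin{proof}
By upper semicontinuity, the density of $V_k$ is less than $2$ in $\bar B_1(0)$ for large $k$. By (R), applied at the points of $T\setminus\{0\}$, the other hypotheses of Theorem \ref{thm3} hold, and tetrahedral points can accumulate only at $0$. So there are tetrahedral points $x_k\to0$, and (R) applies to the translates $V_k-x_k$.
\end{proof}

\noindent 4. We end with two further classes: closed minimal surfaces in spheres, and surfaces of higher dimension.

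\begin{cor}
A stationary integral $2$-varifold in $S^{n-1}$ of area less than $8\pi$ has only regular, triple and tetrahedral points. If its area is less than $12\tau$, it has no tetrahedral points.
\end{cor}

\begin{proof}
The varifold belongs to $\V(\R^n)$. By the monotonicity formula for the cone over it, its density at every point is at most its area divided by $4\pi$. Theorem \ref{thm2} applies, and $4\pi\theta_1=12\tau$.
\end{proof}

\begin{cor}
Let an integral $m$-varifold in an open subset of $\R^n$, $m\ge3$, have locally bounded mean curvature and no boundary. Outside a set of Hausdorff dimension at most $m-3$, every point of its support with density less than $2$ has a tangent cone $\R^m$, $Y\times\R^{m-2}$ or $T\times\R^{m-2}$, with multiplicity one.
\end{cor}

\begin{proof}
By Almgren's stratification theorem (see \cite{W}), outside such a set every point has a tangent cone $C\times\R^{m-2}$, where $C$ is a stationary integral $2$-dimensional cone of the same density. Theorem \ref{thm1} applies to $C$.
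\end{proof}

\end{document}
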